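\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A Short Proof of Einstein's Viscosity Correction for Dilute Sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
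\maketitle

\begin{abstract}
We consider $N$ identical rigid spheres without inertia that settle in a Stokes fluid. H\"ofer and Schubert proved that, if the spheres are initially well separated and their volume fraction satisfies $\phi\log N\to0$, then they follow a transport-Stokes system with Einstein's effective viscosity up to an error of order $\phi^2|\log\phi|$. We give a short, self-contained proof of this theorem. The fluid velocity, mollified at the scale of the interparticle distance, transports the particles and solves the effective Stokes equation up to a small residual stress. The theorem then follows from one stability estimate for that equation. The argument also improves the error to $\phi^2$ and covers all Wasserstein distances, including the infinite one.
\end{abstract}

\section{Introduction}

Consider $N$ disjoint balls $B_i=B(X_i,R)\subset\R^3$ that settle in a viscous fluid under a constant gravity $g$. We write $eu=\frac12(\nabla u+\nabla u^T)$ and denote every pressure by $P$. The fluid velocity $u_N$, extended into the particles, is the decaying solution of
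\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
-\Delta u_N+\nabla P=0,\quad \dv u_N&=0 &&\text{in }\R^3\setminus\textstyle\bigcup_i\overline{B_i},\\
eu_N&=0&&\text{in each }B_i,\\
\int_{\partial B_i}(2eu_N-P\Id)n&=\frac gN&&\text{for each }i,\\
\int_{\partial B_i}(x-X_i)\wedge(2eu_N-P\Id)n&=0&&\text{for each }i,
\end{aligned}\right.
\end{equation}
where the normal $n$ points into $B_i$. The centers move according to
\begin{equation}\label{eq:ode}
\dot X_i=V_i:=u_N(X_i).
\end{equation}
The radius $R$ and the initial positions depend on $N$. The empirical measure, the minimal distance, the volume fraction and the settling velocity of an isolated particle are
\[
\rho_N=\frac1N\sum_i\delta_{X_i},\qquad \dmin=\min_{i\ne j}|X_i-X_j|,\qquad \phi_N=\frac{4\pi}3NR^3,\qquad b_N=\frac g{6\pi NR}.
\]
We assume that, for some fixed $c>0$,
\begin{gather}
\dmin(0)\ge cN^{-1/3},\tag{H1}\label{H1}\\
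\phi_N\log N\to0\quad\text{as }N\to\infty.\tag{H2}\label{H2}
\end{gather}
The goal is to compare $(\rho_N,u_N)$ with the solution of
\begin{equation}\label{eq:eff}
\left\{\begin{aligned}
-\dv\big((2+5\phi_N\rho_\eff)eu_\eff\big)+\nabla P&=\rho_\eff\, g, &\dv u_\eff&=0,\\
\partial_t\rho_\eff+(u_\eff+b_N)\cdot\nabla\rho_\eff&=0, &\rho_\eff(0)&=\rho_0,
\end{aligned}\right.
\end{equation}
in which the viscosity $1+\frac52\phi_N\rho_\eff$ is given by Einstein's formula \cite{Ein06}.

\subsection{Previous results}

Jabin and Otto \cite{JO04} identified the regime in which settling particles hardly interact. In the interacting regime, H\"ofer \cite{Hof18} and Mecherbet \cite{Mec19} derived the transport-Stokes system, which is \eqref{eq:eff} without the viscosity correction. For particles at prescribed positions, Einstein's formula is justified in \cite{HM12,NS20,HW20,GH21,DG20}, and the next order is studied in \cite{GH20,DG20}.

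H\"ofer and Schubert obtained the correction for moving particles. Their main theorem \cite[Theorem 1.2]{HS21} states that, for $1\le p<\infty$, $t\le T$ and $N$ large, the Wasserstein distance $\W_p(\rho_N(t),\rho_\eff(t))$ is at most
\begin{equation}\label{eq:HS}
C\Big(\phi_N^2|\log\phi_N|+\phi_N\eta_N|\log\eta_N|+\W_p(\rho_N(0),\rho_0)\Big)e^{Ct},
\qquad \eta_N=\W_\infty(\rho_N(0),\rho_0).
\end{equation}
The same bound holds for $u_N-u_\eff$ in $L^q_{\mathrm{loc}}$ if $q<3$ and $p>\max\{1,3q/(3+q)\}$. Their proof uses convergence results for the method of reflections \cite{Hof18,Hof21} and an extension of Hauray's mean-field theorem \cite{Hau09}. The latter is applied twice, to two auxiliary macroscopic systems, which are then compared with \eqref{eq:eff}.

The closest later work that we know is by Duerinckx \cite{Due23}, who replaces the reflections by a cluster expansion. He treats non-spherical and active particles, with a weaker gravity of order $\phi_N$, and obtains the error $\phi_N^2|\log\phi_N|\log N$. G\'erard-Varet and H\"ofer \cite{GH24} study the orientations of non-spherical particles by reflections, and \cite{HS23} includes a small particle inertia. As noted in \cite{HS25}, the existing mean-field results for sedimentation rest on Hauray's method.

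\subsection{Main results}

The first result says that the particles stay separated. It involves no macroscopic equation.

\begin{thm}\label{th:dmin}
Assume \eqref{H1} and \eqref{H2}. There is $L=L(c,g)$ such that, for every $T>0$ and all sufficiently large $N$, the solution of \eqref{eq:micro}--\eqref{eq:ode} exists on $[0,T]$ and satisfies $\dmin(t)\ge\dmin(0)e^{-Lt}$ there.
\end{thm}

The second result is the theorem of H\"ofer and Schubert in a sharper form.

\begin{thm}\label{th:main}
Assume \eqref{H1} and \eqref{H2}, let $\rho_0\in W^{1,1}(\R^3)\cap W^{1,\infty}(\R^3)$ be a probability density, and let $T>0$. For all sufficiently large $N$, system \eqref{eq:eff} has a unique solution on $[0,T]$ in the class of Proposition~\ref{pr:wp}, and for all $1\le p\le\infty$ and $t\le T$,
\begin{equation}\label{eq:main1}
\W_p(\rho_N(t),\rho_\eff(t))\le C\big(\phi_N^2+\W_p(\rho_N(0),\rho_0)\big).
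\end{equation}
If in addition $1\le q<3$ and $p>3q/(3+q)$, then
\begin{equation}\label{eq:main2}
\sup_{x\in\R^3}\norm{u_N(t)-u_\eff(t)}_{L^q(B(x,1))}\le C\big(\phi_N^2+\W_p(\rho_N(0),\rho_0)\big).
\end{equation}
The constant $C$ depends only on $T,c,g,\norm{\rho_0}_{L^\infty},p$ and, in \eqref{eq:main2}, on $q$.
\end{thm}

Since $|\log\phi_N|\ge1$ for large $N$, these estimates imply the bounds by \eqref{eq:HS}, so Theorem~\ref{th:main} contains \cite[Theorem 1.2]{HS21}. It also gives the error $\phi_N^2$ that was expected in \cite{HS21}, removes the term with $\eta_N$, and includes $p=\infty$. As in \cite{HS21}, the threshold for $N$ depends on $T$ and on the data, and $\rho_N(0)$ is not assumed to converge to $\rho_0$.

\subsection{Outline of the paper}

The proof rests on two estimates at a fixed time. Let $U$ be the mollification of $u_N$ at a scale comparable to $N^{-1/3}$, and let $\mu$ be the mollified particle density.
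\begin{enumerate}[label=(\arabic*)]
\item The pair $(\mu,U)$ solves the Stokes equation in \eqref{eq:eff} up to a stress of size $\phi_N^2+N^{-1/3}$, and $V_i=b_N+U(X_i)+o(N^{-1/3})$.
\item Two solutions of that equation differ by at most a constant times the Wasserstein distance of their densities, plus $\phi_N^2$, plus the residual stresses.
\end{enumerate}
Theorem~\ref{th:dmin} follows from (1) because the flow of $U$ preserves volume. Theorem~\ref{th:main} follows from (1) and (2) by Gronwall's inequality. No series expansion of $u_N$, no mean-field theorem and no auxiliary nonlinear system is needed, and no result of \cite{HS21} is used.

Several ideas are borrowed. Particle stresses and local averages are classical in the formal theory of suspensions \cite{Bat70,Jac97}, and extending the stress into the particles is a familiar device in their homogenization. The absorption in \eqref{eq:m} below is a one-step version of the estimate that makes the reflections converge in \cite{Hof18,NS20}; a Lipschitz estimate for $u_N$ also appears in \cite{Due23}. Calder\'on--Zygmund theory is applied to dipole sums in \cite{HW20,GH20}. Controlling singular interactions through $\W_\infty$-closeness to a bounded density is Hauray's idea \cite{Hau09}, and smeared initial data are used in \cite{Mec19,HS21}. Estimate \eqref{eq:convb} is a variant of a computation in \cite{Hau09,HS21}, and the final coupling argument is Dobrushin's \cite{Dob79}.

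Section~\ref{sec:outline} states (1) and (2) precisely. Section~\ref{sec:micro} proves (1), and Section~\ref{sec:main} deduces the two theorems. Section~\ref{sec:macro} proves (2) and the well-posedness of \eqref{eq:eff}.

\section{Outline of the proof of the main results}\label{sec:outline}

\subsection{Notation and classical facts}

We write $\phi=\phi_N$ and $b=b_N$, and note that $|B_i|=\phi/N$. The set of probability densities on $\R^3$ bounded by $K$ is denoted by $\mP_K$. The norm of $C^{1/2}$ is the sum of the supremum norm and the H\"older seminorm. Constants implied by $\ls$ may depend on $g$ and on the parameters named in the statement at hand, but never on $N$, $R$ or the positions.

Let $H=\{u\in L^6(\R^3;\R^3):\nabla u\in L^2,\ \dv u=0\}$, with scalar product
\[
(u,\psi)_H=2\int eu:e\psi=\int\nabla u:\nabla\psi,
\]
and let $\Phi(x)=\frac1{8\pi}\big(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ be the Oseen tensor. For $f\in L^{6/5}$ and a symmetric matrix field $S\in L^2$, the field $u=\Phi*(f+\dv S)$ is the element of $H$ with $(u,\psi)_H=\int(f\cdot\psi-S:e\psi)$ for all $\psi\in H$. The weak form of \eqref{eq:micro} says that $u_N\in H$ is rigid in every $B_i$ and that
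\begin{equation}\label{eq:weak}
(u_N,\psi)_H=\phi^{-1}\sum_i\int_{B_i}g\cdot\psi\qquad\text{for all }\psi\in H\text{ with }e\psi=0\text{ in }\textstyle\bigcup_iB_i.
\end{equation}

It is standard that \eqref{eq:ode} is uniquely solvable as long as $\dmin>2R$, with $u_N$ continuous in time with values in $H$. Indeed, a volume-preserving change of variables that is a translation near each ball turns \eqref{eq:weak} into a coercive problem on a fixed space, with coefficients depending smoothly on the positions. Hence the $V_i$ are smooth functions of the positions. They are bounded for fixed $N$ and $R$, as one sees by taking $\psi=u_N$.

We use four textbook facts; see \cite[Chapters III and IV]{Gal11} for the tools in the first two and \cite[Chapter 2]{GM12} for the last two.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Calder\'on--Zygmund estimate.} The Fourier multiplier $f\mapsto\nabla^2\Phi*f$ is bounded on $L^4(\R^3)$.
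\item\label{F2} \emph{Extension.} For $\psi\in H$ there is $\tilde\psi\in H$, vanishing outside $B(X_i,2R)$, with $e\tilde\psi=e\psi$ in $B_i$ and $\norm{\tilde\psi}_H\le C\norm{e\psi}_{L^2(B_i)}$, where $C$ is universal. (Scale to $R=1$, subtract a rigid motion using Korn's inequality, extend, and correct the divergence in the annulus by Bogovski\u\i's operator.)
\item\label{F3} \emph{Stokes' solution.} For $a\in\R^3$, the field $z_a\in H$ defined by $(z_a,\psi)_H=a\cdot\fint_{\partial B_i}\psi$ equals $a/(6\pi R)$ in $B_i$.
\item\label{F4} \emph{Einstein's solution.} If $A$ is a symmetric trace-free matrix, then $e\big(\Phi*\dv(5A\1_{B_i})\big)=-A$ in $B_i$.
\end{enumerate}
For the unit ball, the field in \ref{F4} is $-Ax$ inside and $-|x|^{-5}Ax-\frac52(x\cdot Ax)(|x|^{-5}-|x|^{-7})x$ outside. Its pressure is $0$ inside and $-5|x|^{-5}x\cdot Ax$ outside, and its traction jumps by $5Ax$ across the sphere.

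\subsection{The equation for the mollified velocity}

Fix a radial probability density $\chi\in C_c^\infty(B(0,1))$. Given $\kappa>0$, set
\begin{gather*}
\ell=\kappa N^{-1/3},\qquad \eps=\phi+\ell\log N,\qquad \chi_\ell=\ell^{-3}\chi(\cdot/\ell),\\
U=\chi_\ell*u_N,\qquad \mu=\phi^{-1}\sum_i\chi_\ell*\1_{B_i}.
\end{gather*}
By \eqref{H2}, for large $N$ we have $R\le\ell$ and $\phi\eps\le\phi^2+\ell$, and $\eps\log N\to0$. If $\dmin\ge6\ell$, then $\mu$ is a sum of $N$ bumps of mass $1/N$ supported in the disjoint balls $B(X_i,2\ell)$. Therefore
\begin{equation}\label{eq:mu}
\mu\in\mP_K\ \text{ with }K=\kappa^{-3}\norm\chi_{L^\infty},\qquad \W_\infty(\mu,\rho_N)\le2\ell.
\end{equation}
We consider the effective Stokes equation with a symmetric residual stress $F$,
\begin{equation}\label{eq:res}
-\dv\big((2+5\phi\mu)eu\big)+\nabla P=\mu g+\dv F,\qquad u\in H.
\end{equation}
It is equivalent to $u=\Phi*\big(\mu g+\dv(5\phi\mu\, eu+F)\big)$.

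\begin{prop}\label{pr:avg}
Assume \eqref{H2}, fix $\kappa>0$, and let $N$ be sufficiently large. For every configuration with $\dmin\ge6\ell$, the pair $(\mu,U)$ solves \eqref{eq:res} for some $F$, and
\begin{align}
\norm F_{L^1\cap L^\infty}&\ls\phi^2+\ell,\label{eq:F}\\
|V_i-b-U(X_i)|&\ls\eps\ell\qquad\text{for all }i,\label{eq:V}\\
\norm{\nabla U-\nabla\Phi*(\mu g)}_{L^\infty}&\ls\eps\log N,\label{eq:grad}\\
\norm{u_N-U}_{L^q(B(x,1))}&\ls\ell\qquad\text{for all }x\in\R^3,\ 1\le q<3.\label{eq:uU}
\end{align}
The constants depend only on $\kappa$, $g$ and, in \eqref{eq:uU}, on $q$.
\end{prop}

\subsection{Stability and well-posedness of the effective system}

We need three convolution estimates. In them, $L^q(\sigma)$ refers to the measure $\sigma\dd x$. If $\sigma$ is chosen everywhere positive, the case $q=\infty$ gives bounds on all of $\R^3$.

\begin{lem}\label{lem:conv}
Let $\mu_1,\mu_2,\sigma\in\mP_K$ and $a\in C^{1/2}(\R^3)$, and let $p,q\in[1,\infty]$ satisfy $\frac1p<\frac1q+\frac13$. Then
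\begin{align}
\norm{\nabla\Phi*\mu_1}_{C^{1/2}}&\ls1,\label{eq:conva}\\
\norm{\Phi*(\mu_1-\mu_2)}_{L^q(\sigma)}&\ls\W_p(\mu_1,\mu_2),\label{eq:convb}\\
\norm{\nabla\Phi*(a(\mu_1-\mu_2))}_{L^q(\sigma)}&\ls\norm a_{C^{1/2}}\,\W_p(\mu_1,\mu_2)^{1/2}.\label{eq:convc}
\end{align}
The constants depend only on $K$ and, in the last two estimates, on $p$ and $q$.
\end{lem}

The square root in \eqref{eq:convc} costs nothing, because the Einstein term carries a factor $\phi$ and $\phi\W_p^{1/2}\le\phi^2+\W_p$. This is why the next estimate contains no logarithm.

\begin{prop}\label{pr:stab}
Let $\mu_1,\mu_2,\sigma,p,q$ be as in Lemma~\ref{lem:conv}, and let $\phi\le1$. For $k=1,2$, let $u_k$ solve \eqref{eq:res} with density $\mu_k$ and residual $F_k$. If $\norm{\nabla u_k}_{L^\infty}\le K$ and $\norm{F_k}_{L^1\cap L^\infty}\le\delta$, then
\[
\norm{u_1-u_2}_{L^q(\sigma)}\ls\W_p(\mu_1,\mu_2)+\phi^2+\delta,
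\]
with a constant depending only on $K,g,p,q$.
\end{prop}

\begin{prop}\label{pr:wp}
Let $\rho_0$ and $T$ be as in Theorem~\ref{th:main}. If $\phi$ is small enough in terms of $T$, $g$ and $\norm{\rho_0}_{W^{1,\infty}}$, then \eqref{eq:eff} has a unique solution with $u_\eff\in L^\infty(0,T;H)$, $\nabla u_\eff\in L^\infty((0,T)\times\R^3)$ and bounded $\rho_\eff$. Moreover, $u_\eff\in C([0,T];H)$ and $\norm{\nabla u_\eff}_{L^\infty}\le L_1$, where $L_1$ depends only on $g$ and $\norm{\rho_0}_{L^\infty}$. The density $\rho_\eff(t)$ is the image of $\rho_0$ under the volume-preserving flow of $u_\eff+b$.
\end{prop}

\section{Proof of Proposition \ref{pr:avg}}\label{sec:micro}

We first write $u_N$ exactly as a sum of one-particle fields. Each particle carries a stress, which is close to five times the strain rate created by the other particles.

\begin{lem}\label{lem:stress}
Let $\dmin>4R$. There are symmetric matrix fields $S_i\in L^2$, vanishing outside $B_i$, such that
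\begin{equation}\label{eq:rep}
u_N=\sum_iw_i,\qquad w_i=\Phi*\big(\phi^{-1}\1_{B_i}g+\dv S_i\big).
\end{equation}
With $v_i=u_N-w_i$, we have $V_i=b+\fint_{\partial B_i}v_i$ and, for every symmetric trace-free matrix $A$,
\begin{equation}\label{eq:stress}
\phi\Big(\fint_{B_i}|S_i-5A|^2\Big)^{1/2}\ls\phi\norm{ev_i-A}_{L^\infty(B_i)}+R.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal S_i=\{\1_{B_i}e\psi:\psi\in H\}$. By \ref{F2}, this is a closed subspace of $L^2$, and the map $\psi\mapsto(\1_{B_i}e\psi)_i$ sends $H$ onto $\prod_i\mathcal S_i$. Its kernel is the test space in \eqref{eq:weak}. Hence there are Lagrange multipliers $S_i\in\mathcal S_i$ with
\[
(u_N,\psi)_H=\sum_i\int_{B_i}\big(\phi^{-1}g\cdot\psi-S_i:e\psi\big)\qquad\text{for all }\psi\in H.
\]
This is \eqref{eq:rep}. Testing the equation for $w_i$ with the field $z_a$ from \ref{F3}, which is constant in $B_i$, gives $a\cdot\fint_{\partial B_i}w_i=(w_i,z_a)_H=a\cdot b$. Since $u_N$ is affine in $B_i$, we obtain $V_i=\fint_{\partial B_i}u_N=b+\fint_{\partial B_i}v_i$.

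Now let $S=\1_{B_i}e\psi\in\mathcal S_i$ and $z=\Phi*\dv S$. Testing the equation for $z$ with $\tilde\psi$ from \ref{F2} and with $z$ itself gives
\[
\norm S_{L^2}^2=-(z,\tilde\psi)_H\ls\norm z_H\norm S_{L^2},\qquad \norm z_H^2\le\norm S_{L^2}\norm{ez}_{L^2(B_i)}.
\]
Hence $\norm S_{L^2}\ls\norm{ez}_{L^2(B_i)}$. We apply this to $S=S_i-5A\1_{B_i}\in\mathcal S_i$. By \ref{F4} and $eu_N=0$ in $B_i$,
\[
ez=A-ev_i-\phi^{-1}e\big(\Phi*(\1_{B_i}g)\big)\qquad\text{in }B_i.
\]
As $|\nabla\Phi*\1_{B_i}|\ls R$, this proves \eqref{eq:stress}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:avg}]
\emph{Step 1: Size of the stresses.} Let $r_j(x)=\ell+|x-X_j|$. Since $\ell+|x-y|\le3r_j(x)$ for $y\in B(X_j,2\ell)$, and since $\mu$ is a bounded probability density,
\begin{equation}\label{eq:sums}
\frac1N\sum_jr_j(x)^{-k}\ls\int\frac{\mu(y)\dd y}{(\ell+|x-y|)^k}\ls
\begin{cases}1,&k=2,\\ \log N,&k=3,\\ \ell^{-1},&k=4.\end{cases}
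\end{equation}
Set $m=\phi\max_j(\fint_{B_j}|S_j|^2)^{1/2}<\infty$, so that $\norm{S_j}_{L^1}\le m/N$. The decay of $\Phi$ gives, for $k=0,1,2$,
\begin{equation}\label{eq:decay}
|\nabla^kw_j(x)|\ls\frac1N\big(r_j(x)^{-k-1}+m\,r_j(x)^{-k-2}\big)\qquad\text{if }|x-X_j|\ge2\ell.
\end{equation}
The field $\chi_\ell*w_j$ satisfies the same bound for all $x$, because
\begin{equation}\label{eq:molPhi}
|\nabla^k(\chi_\ell*\Phi)(x)|\ls(\ell+|x|)^{-k-1}\qquad\text{for }0\le k\le3.
\end{equation}
Summing \eqref{eq:decay} over $j\ne i$, we find
\begin{equation}\label{eq:vi}
|\nabla v_i|\ls1+m\log N,\qquad |\nabla^2v_i|\ls\log N+m/\ell\qquad\text{in }B(X_i,3\ell).
\end{equation}
Thus \eqref{eq:stress} with $A=0$ yields $m\ls\phi+m\,\phi\log N+R$. By \eqref{H2}, the middle term can be absorbed for large $N$, and so
\begin{equation}\label{eq:m}
m\ls\phi+R\ls\eps.
\end{equation}
By \eqref{eq:rep}, $U-\Phi*(\mu g)=\sum_j(\chi_\ell*\Phi)*\dv S_j$. By \eqref{eq:molPhi} and \eqref{eq:sums}, the gradient of this field is $\ls\frac mN\sum_jr_j^{-3}\ls\eps\log N$. This proves \eqref{eq:grad}.

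\smallskip
\emph{Step 2: Near $X_i$, the fields $v_i$ and $U$ are close to the same affine map.} Let $\Pi_i$ be the first-order Taylor polynomial of $v_i$ at $X_i$. By \eqref{eq:vi} and \eqref{eq:m}, $|\nabla^2v_i|\ls\eps/\ell$ in $B(X_i,3\ell)$. Therefore
\begin{equation}\label{eq:T1}
|v_i-\Pi_i|+\ell|\nabla(v_i-\Pi_i)|\ls\eps\ell\qquad\text{in }B(X_i,3\ell).
\end{equation}
Since $N^{-1}\ls\ell^3$, the bound \eqref{eq:decay} for $\chi_\ell*w_i$ gives
\begin{equation}\label{eq:self}
|\chi_\ell*w_i|+\ell|\nabla(\chi_\ell*w_i)|\ls\ell^2+m\ell\ls\eps\ell\qquad\text{in }\R^3.
\end{equation}
As $\chi$ is even, $U-\Pi_i=\chi_\ell*(v_i-\Pi_i)+\chi_\ell*w_i$, and hence
\begin{equation}\label{eq:T2}
|U-\Pi_i|+\ell|\nabla(U-\Pi_i)|\ls\eps\ell\qquad\text{in }B(X_i,2\ell).
\end{equation}
So both $V_i-b=\fint_{\partial B_i}v_i$ and $U(X_i)$ equal $\Pi_i(X_i)+O(\eps\ell)$. This proves \eqref{eq:V}.

\smallskip
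\emph{Step 3: The residual stress.} Mollifying \eqref{eq:rep} shows that $(\mu,U)$ solves \eqref{eq:res} with
\[
F(x)=\sum_j(\chi_\ell*S_j)(x)-5\phi\mu(x)eU(x)=\sum_j\int_{B_j}\chi_\ell(x-y)\big(S_j(y)-5eU(x)\big)\dd y.
\]
This vanishes outside the balls $B(X_i,2\ell)$, whose total volume is $\ls1$. For $x\in B(X_i,2\ell)$, only the term $j=i$ contributes, and $\norm{ev_i-eU(x)}_{L^\infty(B_i)}\ls\eps$ by \eqref{eq:T1} and \eqref{eq:T2}. Using $\chi_\ell\ls N$ and \eqref{eq:stress} with $A=eU(x)$, we get
\[
|F(x)|\ls\phi\fint_{B_i}|S_i-5eU(x)|\ls\phi\eps+R\ls\phi^2+\ell.
\]
This proves \eqref{eq:F}.

\smallskip
\emph{Step 4: The mollification error.} If $|x-X_j|\ge3\ell$, we use $|w_j-\chi_\ell*w_j|(x)\le\ell\sup_{B(x,\ell)}|\nabla w_j|$ and \eqref{eq:decay}. By \eqref{eq:sums}, these terms add up to at most $C\ell(1+m\log N)\ls\ell$. At most one index $j$ remains, and for it we use \eqref{eq:self}. Thus
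\[
|u_N-U|\ls\ell+\sum_j|w_j|\1_{B(X_j,3\ell)}.
\]
It suffices to treat $\frac32\le q<3$. Define $s\in[1,\frac32)$ by $\frac1s=\frac1q+\frac13$. By \eqref{eq:m}, $\norm{S_j}_{L^{3/2}}\ls R^2m/\phi\ls R^2+N^{-1}\ls\ell^2$. Young's convolution inequality gives
\[
\norm{w_j}_{L^q(B(X_j,3\ell))}\ls N^{-1}\norm\Phi_{L^q(B(0,4\ell))}+\norm{S_j}_{L^{3/2}}\norm{\nabla\Phi}_{L^s(B(0,4\ell))}\ls\ell^2\,\ell^{3/q-1}.
\]
The balls $B(X_j,3\ell)$ are disjoint, and the $q$-th powers of these norms add up to at most $CN\ell^{q+3}\ls\ell^q$. This proves \eqref{eq:uU}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{th:dmin}}

Let $\nu_0$ be the normalized indicator function of $\bigcup_iB(X_i(0),\frac c2N^{-1/3})$. These balls are disjoint by \eqref{H1}, so $\nu_0\in\mP_{K_0}$ with $K_0=6/(\pi c^3)$. By \eqref{eq:conva}, there is $L_0=L_0(c,g)$ such that $\norm{\nabla\Phi*(\nu g)}_{L^\infty}\le L_0$ for all $\nu\in\mP_{K_0}$. We choose
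\[
L=L_0+1,\qquad \kappa=\frac c{12}e^{-LT}.
\]
From here on, constants may depend on $c$, $g$ and $T$.

Let $[0,t_*]$ be the largest subinterval of $[0,T]$ on which the solution exists and $\dmin\ge6\ell$. On this interval Proposition~\ref{pr:avg} applies, and \eqref{eq:mu}, \eqref{eq:grad} and \eqref{eq:conva} give
\begin{equation}\label{eq:Lip}
\norm{\nabla U}_{L^\infty}\ls1.
\end{equation}
This constant depends on $\kappa$. We now use incompressibility to improve it to one that does not.

Let $\Psi_t$ be the flow of $U+b$, and let $\nu(t)$ be the image of $\nu_0$ under $\Psi_t$. Since $\dv U=0$, we have $\nu(t)\in\mP_{K_0}$. By \eqref{eq:V}, \eqref{eq:Lip} and Gronwall's inequality,
\[
|\Psi_t(y)-X_i(t)|\ls\ell\qquad\text{for all }y\in B(X_i(0),\tfrac c2N^{-1/3}).
\]
Hence $\W_\infty(\nu(t),\rho_N(t))\ls\ell$, and so $\W_\infty(\nu(t),\mu(t))\ls\ell$ by \eqref{eq:mu}. We combine \eqref{eq:grad} with \eqref{eq:convc} for $a=1$ and $p=q=\infty$ to obtain
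\[
\norm{\nabla U}_{L^\infty}\le\norm{\nabla\Phi*(\nu g)}_{L^\infty}+C(\ell^{1/2}+\eps\log N)\le L_0+C(\ell^{1/2}+\eps\log N).
\]
Using \eqref{eq:V} again and $\ell\le|X_i-X_j|$, we find for large $N$ and $i\ne j$ that
\[
|V_i-V_j|\le\big(\norm{\nabla U}_{L^\infty}+C\eps\big)|X_i-X_j|\le L|X_i-X_j|.
\]
Therefore $\dmin(t)\ge\dmin(0)e^{-Lt}\ge12\ell$ on $[0,t_*]$, which forces $t_*=T$. \qed

\subsection{Proof of Theorem \ref{th:main}}

We keep the above choice of $\kappa$, so that Proposition~\ref{pr:avg} and \eqref{eq:Lip} hold on $[0,T]$. Proposition~\ref{pr:wp} provides $(\rho_\eff,u_\eff)$ for large $N$. Choose $K\ge1$, depending only on $T,c,g,\norm{\rho_0}_{L^\infty}$, that bounds $\mu$, $\rho_\eff$, $\nabla U$ and $\nabla u_\eff$ uniformly. We may assume that $\W_p(\rho_N(0),\rho_0)<\infty$.

Apply Proposition~\ref{pr:stab} to $(\mu,U)$ and $(\rho_\eff,u_\eff)$. By \eqref{eq:F} and \eqref{eq:mu}, at every time,
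\begin{equation}\label{eq:key}
\norm{U-u_\eff}_{L^q(\sigma)}\ls\W_p(\rho_N,\rho_\eff)+\phi^2+\ell\qquad\text{if }\sigma\in\mP_K\text{ and }\tfrac1p<\tfrac1q+\tfrac13.
\end{equation}
Take $q=p$ and $\sigma=\mu$. Since $U-u_\eff$ is uniformly Lipschitz and $\W_\infty(\mu,\rho_N)\le2\ell$, the same bound holds for $\norm{U-u_\eff}_{L^p(\rho_N)}$.

Let $\gamma$ be an optimal coupling of $\rho_N(0)$ and $\rho_0$. Let $Y_t$ be the flow of $u_\eff+b$, and let $Z_t$ be the map $X_i(0)\mapsto X_i(t)$. Then
\[
h(t):=\norm{Z_t(x)-Y_t(y)}_{L^p(\gamma)}\ge\W_p(\rho_N(t),\rho_\eff(t)),
\]
with equality at $t=0$, and $h$ is bounded on $[0,T]$ because all velocities are bounded. We write
\[
\frac{\mathrm d}{\mathrm dt}(X_i-Y_t)=\big[V_i-b-U(X_i)\big]+\big[U-u_\eff\big](X_i)+\big[u_\eff(X_i)-u_\eff(Y_t)\big].
\]
In $L^p(\gamma)$, the three terms are bounded by constant multiples of $\ell$, of $h+\phi^2+\ell$, and of $h$, respectively. Therefore
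\[
h(t)\le h(0)+C\int_0^t\big(h(s)+\phi^2+\ell\big)\dd s.
\]
By \eqref{eq:lower} in the appendix, $\ell\ls h(0)$. Gronwall's inequality now gives \eqref{eq:main1}.

Finally, the condition $p>3q/(3+q)$ is the same as $\frac1p<\frac1q+\frac13$. So \eqref{eq:main2} follows from \eqref{eq:uU}, \eqref{eq:main1} and \eqref{eq:key}, with $\sigma$ the normalized indicator function of $B(x,1)$. \qed

\section{Estimates and well-posedness for the effective system}\label{sec:macro}

\subsection{Proof of Lemma \ref{lem:conv} and Proposition \ref{pr:stab}}

We use the following form of Young's inequality. For $0<\beta<3$, $q,r\in[1,\infty]$ and $\sigma\in\mP_K$,
\begin{equation}\label{eq:Young}
\big\lVert\,|\cdot|^{-\beta}*f\big\rVert_{L^q(\sigma)}\ls\norm f_{L^1\cap L^r}\qquad\text{if }\ \frac1r<\frac1q+1-\frac\beta3.
\end{equation}
To see this, we may assume $r\le q$, replacing $r$ by $q$ otherwise. The part of the kernel outside the unit ball contributes at most $\norm f_{L^1}$ pointwise. The part inside belongs to $L^s$ with $\frac1s=1+\frac1q-\frac1r>\frac\beta3$, so convolution with it maps $L^r$ to $L^q$.

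\begin{proof}[Proof of Lemma \ref{lem:conv}]
For $\xi,\zeta\ne0$ we have
\begin{align}
|\Phi(\xi)-\Phi(\zeta)|&\ls|\xi-\zeta|\,\big(|\xi|^{-2}+|\zeta|^{-2}\big),\label{eq:k1}\\
|\nabla\Phi(\xi)-\nabla\Phi(\zeta)|&\ls|\xi-\zeta|^{1/2}\big(|\xi|^{-5/2}+|\zeta|^{-5/2}\big).\label{eq:k2}
\end{align}
Indeed, if $|\xi|\le|\zeta|$, use the mean value theorem when $|\xi-\zeta|\le|\xi|/2$ and the triangle inequality otherwise. Estimate \eqref{eq:conva} follows from $|\nabla\Phi|\ls|\cdot|^{-2}$, \eqref{eq:k2} and \eqref{eq:Young} with $q=r=\infty$.

We may assume $W:=\W_p(\mu_1,\mu_2)<\infty$. Let $\gamma$ be an optimal coupling. For $\theta\in\{\frac12,1\}$, define a nonnegative function $D_\theta$ by
\[
\int\psi D_\theta=\int\big(\psi(y)+\psi(z)\big)|y-z|^\theta\dd\gamma(y,z).
\]
The marginals of $\gamma$ are bounded by $K$. So for $1\le r\le p/\theta$, with dual exponent $r'$, H\"older's inequality bounds the right-hand side by $C\norm\psi_{L^{r'}}W^\theta$. Hence
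\[
\norm{D_\theta}_{L^1\cap L^{p/\theta}}\ls W^\theta.
\]
Now express both convolutions as integrals against $\gamma$. By \eqref{eq:k1} and \eqref{eq:k2},
\begin{align*}
|\Phi*(\mu_1-\mu_2)|&\ls|\cdot|^{-2}*D_1,\\
|\nabla\Phi*(a(\mu_1-\mu_2))|&\ls\norm a_{C^{1/2}}\big(|\cdot|^{-2}+|\cdot|^{-5/2}\big)*D_{1/2}.
\end{align*}
We apply \eqref{eq:Young} with $r=p$ to the first line and with $r=2p$ to the second. This is allowed, since $\frac1p<\frac1q+\frac13$ implies $\frac1{2p}<\frac1q+\frac16$. We obtain \eqref{eq:convb} and \eqref{eq:convc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:stab}]
Let $u_k^0=\Phi*(\mu_kg)$ and $W=\W_p(\mu_1,\mu_2)$. Since $u_k-u_k^0=\Phi*\dv(5\phi\mu_keu_k+F_k)$, we have $\norm{\nabla(u_k-u_k^0)}_{L^4}\ls\phi+\delta$ by \ref{F1}. Therefore
\[
u_k=u_k^0+5\phi\,\Phi*\dv(\mu_keu_k^0)+\Phi*\dv G_k,\qquad G_k=5\phi\mu_ke(u_k-u_k^0)+F_k,
\]
with $\norm{G_k}_{L^1\cap L^4}\ls\phi^2+\delta$. By \eqref{eq:Young} with $\beta=2$ and $r=4$, we get $\norm{\Phi*\dv G_k}_{L^q(\sigma)}\ls\phi^2+\delta$. Moreover, $\norm{u_1^0-u_2^0}_{L^q(\sigma)}\ls W$ by \eqref{eq:convb}.

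For the middle terms, we split
\[
\mu_1eu_1^0-\mu_2eu_2^0=(\mu_1-\mu_2)eu_2^0+\mu_1e(u_1^0-u_2^0).
\]
By \eqref{eq:conva} and \eqref{eq:convc},
\[
\norm{\Phi*\dv((\mu_1-\mu_2)eu_2^0)}_{L^q(\sigma)}\ls W^{1/2}.
\]
By \eqref{eq:Young} with $r=q$, followed by \eqref{eq:convc} with $a=1$ and the weight $\mu_1$,
\[
\norm{\Phi*\dv(\mu_1e(u_1^0-u_2^0))}_{L^q(\sigma)}\ls\norm{\mu_1e(u_1^0-u_2^0)}_{L^1\cap L^q}\ls\norm{e(u_1^0-u_2^0)}_{L^q(\mu_1)}\ls W^{1/2}.
\]
Altogether, $\norm{u_1-u_2}_{L^q(\sigma)}\ls W+\phi W^{1/2}+\phi^2+\delta\ls W+\phi^2+\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:wp}}

\emph{The Stokes equation.} For a bounded probability density $\rho$, the Lax--Milgram lemma gives a unique solution $\mathcal U[\rho]\in H$ of \eqref{eq:res} with $\mu=\rho$ and $F=0$. Subtracting two such equations and testing with the difference of the solutions yields
\begin{equation}\label{eq:energy}
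\norm{\mathcal U[\rho_1]-\mathcal U[\rho_2]}_H\ls\big(1+\phi\norm{\nabla\mathcal U[\rho_2]}_{L^\infty}\big)\norm{\rho_1-\rho_2}_{L^{6/5}\cap L^2}.
\end{equation}
Let $E$ be the Banach space of all $u\in H$ with $\norm u_E=\norm u_H+\norm{\nabla^2u}_{L^4}<\infty$. By the Gagliardo--Nirenberg inequality, this norm controls $\norm{\nabla u}_{L^4\cap L^\infty}$. By \ref{F1},
\[
\norm{\Phi*(\rho g)}_E\ls\norm\rho_{L^{6/5}\cap L^4},\qquad \norm{\Phi*\dv(\rho\,eu)}_E\ls\norm{\rho\,eu}_{L^2}+\norm{\nabla(\rho\,eu)}_{L^4}\ls\norm\rho_{W^{1,\infty}}\norm u_E.
\]
So if $\phi\norm\rho_{W^{1,\infty}}$ is below a universal constant, the equation $u=\Phi*(\rho g)+5\phi\,\Phi*\dv(\rho\,eu)$ is solved in $E$ by a Neumann series, and $\norm{\mathcal U[\rho]}_E\le2\norm{\Phi*(\rho g)}_E$. If also $\norm\rho_{L^\infty}\le\norm{\rho_0}_{L^\infty}$, this gives $\norm{\nabla\mathcal U[\rho]}_{L^\infty}\le L_1$, with $L_1$ depending only on $g$ and $\norm{\rho_0}_{L^\infty}$.

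\smallskip
\emph{The transport equation.} Let $u\in L^\infty(0,T;H)$ satisfy $\norm{\nabla u}_{L^\infty}\le\Lambda$. Then $u$ is bounded, and the unique bounded solution $\rho[u]$ of the transport equation in \eqref{eq:eff} is the image of $\rho_0$ under the volume-preserving flow of $u+b$. It is a probability density bounded by $\norm{\rho_0}_{L^\infty}$, it is continuous in time with values in $L^{6/5}\cap L^2$, and
\[
\norm{\nabla\rho[u](t)}_{L^r}\le e^{\Lambda T}\norm{\nabla\rho_0}_{L^r}\qquad\text{for }1\le r\le\infty.
\]
For two such fields, $\rho[u_1]-\rho[u_2]$ is transported by $u_1+b$ with source $(u_2-u_1)\cdot\nabla\rho[u_2]$. H\"older's inequality and $H\subset L^6$ give
\begin{equation}\label{eq:transport}
\norm{(\rho[u_1]-\rho[u_2])(t)}_{L^{6/5}\cap L^2}\ls e^{\Lambda T}\norm{\nabla\rho_0}_{L^{3/2}\cap L^3}\int_0^t\norm{u_1-u_2}_H\dd s.
\end{equation}

\smallskip
\emph{The fixed point.} If $\phi\,e^{L_1T}\norm{\rho_0}_{W^{1,\infty}}$ is small, then $u\mapsto\mathcal U[\rho[u]]$ maps the closed set
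\[
\{u\in C([0,T];H):\norm{\nabla u}_{L^\infty}\le L_1\}
\]
into itself. By \eqref{eq:energy} and \eqref{eq:transport}, it is a contraction in the norm $\sup_te^{-\lambda t}\norm{u(t)}_H$ for large $\lambda$. Its fixed point is the desired solution. The same two estimates and Gronwall's inequality give uniqueness in the stated class. \qed

\appendix
\section{Wasserstein distances}

A coupling of two probability measures $\mu_1,\mu_2$ on $\R^3$ is a probability measure $\gamma$ on $\R^3\times\R^3$ with marginals $\mu_1$ and $\mu_2$. For $1\le p\le\infty$, the distance $\W_p(\mu_1,\mu_2)\in[0,\infty]$ is the infimum of $\norm{x-y}_{L^p(\gamma)}$ over all couplings. The infimum is attained, $\W_p$ satisfies the triangle inequality, and it is nondecreasing in $p$; see \cite{San15}.

We also used the discretization bound observed in \cite{HS21}. Choose $r$ with $\frac{4\pi}3Nr^3\norm{\rho_0}_{L^\infty}=\frac12$. At least half of the mass of $\rho_0$ lies outside $\bigcup_iB(X_i(0),r)$, so
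\begin{equation}\label{eq:lower}
\W_p(\rho_N(0),\rho_0)\ge\W_1(\rho_N(0),\rho_0)\ge\frac r2=\frac12\Big(\frac3{8\pi\norm{\rho_0}_{L^\infty}}\Big)^{1/3}N^{-1/3}.
\end{equation}

\end{document}
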